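\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\qed{\hfill$\Box$\par\smallskip}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\cA{{\cal A}}
\def\cG{{\cal G}}
\def\fm{{\mathfrak m}}
\def\Sol{{\rm Sol}}
\def\MW{{\rm MW}}
\def\Tor{{\rm Tor}}
\def\la{\langle}
\def\ra{\rangle}

\title{{\bf $A$-hypergeometric distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $A$ and every parameter, we determine the space of
distributions on $\R^n$ that satisfy the $A$-hypergeometric (GKZ)
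system, and the space of single-valued distribution solutions on
$\C^n$. Each is isomorphic to the space of Minkowski weights on an
explicit finite poset. We deduce a dimension formula, find the
parameters at which the dimension jumps, and decide which Euler
integrals can be regularized as solutions. We also show that
uniqueness of single-valued solutions at all integral parameters
characterizes the simplicial Cohen-Macaulay configurations with
saturated face lattices.
\end{abstract}

\section{Introduction}

The $A$-hypergeometric system of Gel'fand, Zelevinskii and Kapranov
\cite{GZK} has solutions of two kinds. The first kind are multivalued
holomorphic functions, which can be expanded in series
\cite{sst-book}. Saito \cite{Saito-LogFree} counted the
logarithm-free series by means of finite sets $E_\tau(\beta)$,
attached in \cite{IsoClass} to a parameter $\beta$ and a face $\tau$.
When ${\rm conv}(A)$ is a simplex, this led him to a rank formula and
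to a criterion for Cohen-Macaulayness. The criterion was extended to
all $A$ by Matusevich, Miller and Walther \cite{MMW}, and the rank
was computed for all $A$ by Berkesch \cite{Berkesch}.

The second kind are distributions defined on the whole of $\R^n$ or
$\C^n$. They arise from Euler integrals over real and complex tori,
which are the hypergeometric functions over the fields $\R$ and $\C$
in the theory of Gel'fand, Graev and Retakh \cite{GGR}. For $A=(1)$
they are the homogeneous distributions in one variable, whose
uniqueness underlies the local theory of Tate and Weil \cite{Weil}.
At a resonant parameter the integrals may have poles, and other
solutions appear. As far as we know, the number of solutions of the
second kind has not been determined at such parameters. In this paper
we determine it, with no assumption of normality, simpliciality or
nonresonance.

The answer is expressed by Saito's sets. They form a finite poset
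$\cP$ lying over the face lattice of the cone spanned by $A$; over
$\R$ one uses a $2^{\dim\tau}$-fold cover of $E_\tau(\beta)$. To each
element of $\cP$ we attach a test function. The values that the
Fourier transform of a solution takes on these test functions satisfy
the balancing condition of Fulton and Sturmfels \cite{FS}. We prove
that they determine the solution, and that every balanced system of
values occurs (Theorem \ref{theorem:Main}). Thus the solutions are
counted by the same linear equations as tropical cycles, although the
system is singular along a discriminant that does not appear in these
equations at all.

From the same theorem we read off which Euler integrals have a
regularization satisfying the system (Corollary
\ref{corollary:Euler}). The dimension is at least $2^d$ over $\R$ and
at least $1$ over $\C$, where $d$ is the rank of $A$, and we
characterize the parameters at which it is larger (Theorem
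\ref{theorem:Exceptional}). Such parameters exist for every $A$ with
a nonzero toric ideal (Corollary \ref{corollary:Always}).

When ${\rm conv}(A)$ is a simplex, the dimension is the number of
minimal elements of $\cP$ (Theorem \ref{theorem:Simplex}). We also
obtain a counterpart of Saito's Cohen-Macaulay criterion (Theorem
\ref{theorem:CM}). For a simplicial polytope, the middle entry of the
$h$-vector appears as a dimension (Proposition \ref{proposition:h}).

The proof filters Schwartz functions by orbits and applies Borel's
lemma. This method goes back to Bruhat; see \cite{CS} for a
homological form of it. By itself it gives only an upper bound,
because it does not say which distributions on an orbit extend across
the boundary. The new step is the construction of test functions for
which the obstructions can be computed exactly (Proposition
\ref{proposition:Relations}). They turn out to satisfy the relations
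in Brion's presentation \cite{Brion} of the equivariant Chow group of
a toric variety.

\section{$A$-hypergeometric distributions and their Fourier
transforms}

In this section, we define the solution spaces and describe them as
dual spaces.

Let $a_1,\ldots,a_n$ be distinct vectors that generate $\Z^d$ and lie
on an affine hyperplane not containing $0$. Let $A=(a_{ij})$ be the
matrix with these columns. For $\beta\in\C^d$, the
{\it $A$-hypergeometric system} is
\begin{equation}
\label{eqn:System}
(\partial^u-\partial^v)f=0\quad (u,v\in\N^n,\ Au=Av),\qquad
\sum_{j}a_{ij}x_j\partial_jf=\beta_if\quad (1\le i\le d).
\end{equation}
Let $\Sol_\R(\beta)$ be the space of complex-valued distributions on
$\R^n$ satisfying (\ref{eqn:System}). Let $\Sol_\C(\beta,\beta')$ be
the space of distributions on $\C^n$ that satisfy (\ref{eqn:System})
with parameter $\beta$ in the variables $x_j$, and with parameter
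$\beta'$ in the variables $\bar x_j$. We treat the two cases together,
writing $K$ for $\R$ or $\C$, and $\Sol_K$ for the solution space.

The equations imply that an element of $\Sol_\C(\beta,\beta')$ is an
eigenvector of weight $\beta-\beta'$ for the compact torus
${\rm Hom}(\Z^d,S^1)$. So the space is zero unless
$\beta-\beta'\in\Z^d$, {\it which we assume from now on}.

Let $y_1,\ldots,y_n$ be coordinates dual to $x_1,\ldots,x_n$. If
$K=\R$, let $P=\C[y]$, and let $I\subset P$ be generated by the
binomials $y^u-y^v$ with $Au=Av$. If $K=\C$, let $P=\C[y,\bar y]$,
and let $I$ be generated by these binomials and their conjugates. Put
$W={\rm Hom}(\Z^d,\R)$. For $\xi\in W$, put
$\vartheta_\xi=\sum_j\la\xi,a_j\ra\,y_j\,\partial/\partial y_j$ and
$$
\nabla_\xi=
\begin{cases}
\vartheta_\xi-\la\xi,\beta\ra & (K=\R),\\
\vartheta_\xi+\bar\vartheta_\xi-\la\xi,\beta+\beta'\ra & (K=\C).
\end{cases}
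$$
Let $\cS$ be the Schwartz space of $K^n$. Let $\Pi$ be the identity
of $\cS$ if $K=\R$, and the projection
$$
(\Pi\varphi)(y)=\int_{{\rm Hom}(\Z^d,S^1)}
s^{\beta'-\beta}\,\varphi(s^{a_1}y_1,\ldots,s^{a_n}y_n)\,ds
$$
if $K=\C$, where $ds$ is the Haar measure of mass $1$.

By a {\it face} we mean a face of the cone $\sigma=\R_{\ge0}A$. We
write $j\in\tau$ when $a_j$ lies in the face $\tau$, and $|\tau|$ for
the number of such $j$. We write $\Z\tau$, $\R\tau$ and $\C\tau$ for
the spans of these $a_j$, and $\tau^\perp\subset W$ for their
annihilator. For a face $\pi$, put
$$
U_\pi=\{\,y\in K^n\,:\,y_j\ne0\ \ (j\in\pi)\,\},
$$
and let $\cS_\pi\subset\cS$ consist of the functions that vanish to
infinite order outside $U_\pi$. In particular $\cS_{\{0\}}=\cS$.

The operators $\nabla_\xi$ and $\Pi$ commute. They preserve
$I\cS_\pi$, since $I$ is generated by weight vectors. Hence
$$
Q_\pi:=\Pi(\cS_\pi/I\cS_\pi)
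$$
is a module over the polynomial ring $\Lambda={\rm Sym}(W\otimes\C)$,
with $\xi$ acting by $\nabla_\xi$. Let $\fm$ be the ideal of
$\Lambda$ generated by $W$.

For a Schwartz function $\psi$, let $\hat\psi(y)$ be its integral
against $e^{i\,x\cdot y}$ if $K=\R$, and against
$e^{i(x\cdot y+\bar x\cdot\bar y)}$ if $K=\C$. The Fourier transform
$T_f$ of a tempered distribution $f$ is defined by
$T_f(\hat\psi)=f(\psi)$.

\begin{lemma}
\label{lemma:Fourier}
Every $f\in\Sol_K$ is tempered. A tempered distribution $f$ belongs
to $\Sol_K$ if and only if $T_f$ vanishes on
\begin{equation}
\label{eqn:Null}
I\cS+(1-\Pi)\cS+\sum_{\xi\in W}\nabla_\xi\cS .
\end{equation}
If $Q_{\{0\}}/\fm Q_{\{0\}}$ is finite-dimensional, then
$f\mapsto T_f$ identifies $\Sol_K$ with its dual space.
\end{lemma}

{\bf Proof.}
The vector $(1,\ldots,1)$ lies in the row space of $A$. So a solution
is a homogeneous distribution, and hence tempered
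(\cite[Section 7.1]{Hormander}).

We have $T_{\partial_jf}(\varphi)=T_f(iy_j\varphi)$ and
$T_{x_j\partial_jf}(\varphi)=T_f(y_j\,\partial\varphi/\partial y_j)$,
and likewise for the conjugate variables. The binomials are
homogeneous, so the powers of $i$ play no role. This proves the
second assertion for $K=\R$. For $K=\C$, take sums and differences of
the two sets of first order equations. The sums say that
$T_f\circ\nabla_\xi=0$. The differences say that $T_f$ is an
eigenvector of the connected group ${\rm Hom}(\Z^d,S^1)$, in such a
way that $T_f=T_f\circ\Pi$.

The quotient of $\cS$ by (\ref{eqn:Null}) is
$Q_{\{0\}}/\fm Q_{\{0\}}$. The subspace (\ref{eqn:Null}) is the image
of a continuous linear map from a finite sum of copies of the
Fr\'echet space $\cS$. If its codimension is finite, then it is closed
by the open mapping theorem, and every linear form vanishing on it is
continuous.
\qed

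\section{Finite sets $E^K_\tau$ and test functions}

In this section, we define the poset $\cP$, attach a test function to
each of its elements, and compute the action of $\nabla_\xi$ on these
functions.

For a face $\tau$, Saito \cite{IsoClass} introduced the set
$$
E_\tau(\beta)=\{\,\lambda\in\C\tau/\Z\tau\,:\,
\beta-\lambda\in\N A+\Z\tau\,\}.
$$
It is finite, because two of its elements differ by an element of
$(\Z^d\cap\C\tau)/\Z\tau$. We put
\begin{align*}
E^\R_\tau&=\{\,\lambda\in\C\tau/2\Z\tau\,:\,
\beta-\lambda\in\N A+\Z\tau\,\},\\
E^\C_\tau&=E_\tau(\beta)\cap E_\tau(\beta').
\end{align*}
If $\tau\subset\tau'$, there is a natural map
$E^K_\tau\to E^K_{\tau'}$, and we denote the image of $\lambda$ by the
same letter. Let
$$
\cP=\{\,(\tau,\lambda)\,:\,\mbox{$\tau$ a face},\
\lambda\in E^K_\tau\,\},
$$
ordered by $(\tau,\lambda)\preceq(\tau',\lambda)$ for
$\tau\subset\tau'$. Each element lies below exactly one maximal
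element $(\sigma,\lambda)$. The number of maximal elements is $2^d$
if $K=\R$, and $1$ if $K=\C$.

We write $\tau'\gtrdot\tau$ when $\tau$ is a face of codimension one
of $\tau'$. The image of $\tau'$ in $\R^d/\R\tau$ is then a ray. Let
$n_{\tau'/\tau}$ be its primitive generator with respect to the image
of $\Z^d$. Following \cite{FS}, we call a function $c:\cP\to\C$ a
{\it Minkowski weight} if
\begin{equation}
\label{eqn:Balance}
\sum_{\tau'\gtrdot\tau}c(\tau',\lambda)\,n_{\tau'/\tau}=0
\quad\mbox{in $\C^d/\C\tau$, for all $(\tau,\lambda)\in\cP$.}
\end{equation}
Let $\MW(\cP)$ be the space of Minkowski weights.

The zero set $X$ of $I$ in $K^n$ is the disjoint union, over all
faces $\kappa$, of the tori
$$
X_\kappa=\{\,y\in X\,:\,y_j\ne0\Leftrightarrow j\in\kappa\,\}
={\rm Hom}(\Z\kappa,K^*).
$$
We write $t^m$ for the value of $t\in X_\kappa$ at $m\in\Z\kappa$.
Define ${\rm Log}:X_\kappa\to W/\kappa^\perp$ by
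$\la{\rm Log}\,t,m\ra=\log|t^m|$, and put
$|t|^\lambda=\exp\la{\rm Log}\,t,\lambda\ra$ for
$\lambda\in\C\kappa$. Functions on $W/\kappa^\perp$ are regarded as
functions on $X_\kappa$ through ${\rm Log}$.

Since $\Z\kappa$ is free, the relation lattice of the $a_j$
($j\in\kappa$) is a direct summand of $\Z^{|\kappa|}$. Hence, after a
monomial change of coordinates, $X_\kappa$ is defined in
$(K^*)^{|\kappa|}$ by equations
\begin{equation}
\label{eqn:Subtorus}
z_1=\cdots=z_l=1 .
\end{equation}

For $\mu\in\N A+\Z\tau$, let $t^\mu$ denote a Laurent monomial $y^v$
with $Av=\mu$ and $v_j\ge0$ for $j\notin\tau$. On $U_\tau$ it is well
defined modulo $I$. For $(\tau,\lambda)\in\cP$, put
$$
\chi_\lambda=
\begin{cases}
t^{\beta-\lambda}\,|t|^{\lambda} & (K=\R),\\
t^{\beta-\lambda}\,\bar t^{\,\beta'-\lambda}\,|t|^{2\lambda} & (K=\C).
\end{cases}
$$
This does not depend on the representative of $\lambda$.

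Let $\kappa\supset\tau$, let $h$ be a smooth function on
$W/\kappa^\perp$, and let $p\in X_\kappa$. Then $\chi_\lambda h$
defines a germ at $p$ of the sheaf $C^\infty/IC^\infty$ on $K^n$, as
follows. Extend $|t|^\lambda h$, or $|t|^{2\lambda}h$ if $K=\C$, from
$X_\kappa$ to a smooth function of the variables $y_j$
($j\in\kappa$), and multiply it by the monomial part of
$\chi_\lambda$. By (\ref{eqn:Subtorus}) and Hadamard's lemma, two
extensions agree modulo $IC^\infty$ near $p$.

We now choose the functions $h$. On each $\tau^\perp$ we use the
Lebesgue measure for which $\tau^\perp\cap{\rm Hom}(\Z^d,\Z)$ has
covolume $1$. Fix $\rho\in C_c^\infty(W)$ with integral $1$. For
faces $\tau\subset\kappa$, put
\begin{equation}
\label{eqn:h}
h^\kappa_\tau(\zeta)=\int_{D^\kappa_\tau}\rho(\zeta-\eta)\,d\eta,
\qquad
D^\kappa_\tau=\{\,\eta\in\tau^\perp\,:\,
\la\eta,a_j\ra\le0\ \ (j\in\kappa)\,\}.
\end{equation}
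This is a smooth function on $W/\kappa^\perp$. Put $h^\kappa_\tau=0$
if $\tau\not\subset\kappa$. Note that $h^\tau_\tau$ has compact
support and nonzero integral on $W/\tau^\perp$.

\begin{lemma}
\label{lemma:Glue}
Let $(\tau,\lambda)\in\cP$. There exists
$g_{\tau,\lambda}\in C_c^\infty(U_\tau)$ whose germ modulo $I$ at
each point of $X_\kappa$ is $\chi_\lambda h^\kappa_\tau$, for all
$\kappa\supset\tau$. It is unique modulo $IC_c^\infty(U_\tau)$.
\end{lemma}

{\bf Proof.}
Choose $r$ such that $|\la\xi,a_j\ra|<r$ for all $j$ and all $\xi$ in
the support of $\rho$. For $\kappa\subset\kappa'$, we claim that
\begin{equation}
\label{eqn:Compatible}
h^{\kappa'}_\tau(\zeta)=h^{\kappa}_\tau(\zeta)
\quad\mbox{if $\la\zeta,a_j\ra<-r$ for all $j\in\kappa'$ with
$j\notin\kappa$.}
\end{equation}
Indeed, $\rho(\zeta-\eta)\ne0$ then forces $\la\eta,a_j\ra<0$ for
these $j$. If $\tau\subset\kappa$, the additional inequalities in
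(\ref{eqn:h}) therefore hold automatically. If $\tau\subset\kappa'$
and $\tau\not\subset\kappa$, one of these $j$ belongs to $\tau$, so no
$\eta\in\tau^\perp$ contributes. If $\tau\not\subset\kappa'$, both
sides are zero by definition.

Assign the stated germs to the points of $X\cap U_\tau$, and the zero
germ to all other points of $K^n$. A point $p'\in X$ close to
$p\in X_\kappa$ lies in some $X_{\kappa'}$ with
$\kappa'\supset\kappa$, and satisfies $|p'_j|<e^{-r}$ for
$j\notin\kappa$. The coordinate projection maps $X_{\kappa'}$ to
$X_\kappa$ and commutes with ${\rm Log}$. By (\ref{eqn:Compatible}),
a representative of the germ at $p$ also represents the germ at $p'$.
So the germs form a section of $C^\infty/IC^\infty$.

By (\ref{eqn:h}), the support of this section lies in the compact
subset of $U_\tau$ where $|y_j|\le e^r$ for all $j$ and
$|y_j|\ge e^{-r}$ for $j\in\tau$. A partition of unity identifies the
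compactly supported sections over $U_\tau$ with
$C_c^\infty(U_\tau)/IC_c^\infty(U_\tau)$.
\qed

\begin{proposition}
\label{proposition:Relations}
For $(\tau,\lambda)\in\cP$ and $\xi\in\tau^\perp$,
$$
\nabla_\xi\,g_{\tau,\lambda}
+\sum_{\tau'\gtrdot\tau}\la\xi,n_{\tau'/\tau}\ra\,g_{\tau',\lambda}
\ \in\ IC_c^\infty(U_\tau).
$$
\end{proposition}

{\bf Proof.}
It suffices to check the germs at points of $X_\kappa$ for
$\kappa\supset\tau$. The vector field in $\nabla_\xi$ is tangent to
$X_\kappa$, and $\chi_\lambda$ is an eigenfunction of it, with
eigenvalue $\la\xi,\beta\ra$ or $\la\xi,\beta+\beta'\ra$. Hence
$\nabla_\xi(\chi_\lambda h)=\chi_\lambda\,\partial_\xi h$, where
$\partial_\xi$ is the directional derivative.

The facets of the cone $D^\kappa_\tau$ are the cones
$D^\kappa_{\tau'}$ with $\tau'\gtrdot\tau$ and $\tau'\subset\kappa$.
The primitive outer normal of $D^\kappa_{\tau'}$ is $n_{\tau'/\tau}$.
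The divergence theorem applied to (\ref{eqn:h}) gives
$$
\partial_\xi h^\kappa_\tau
=-\sum_{\tau'\gtrdot\tau}\la\xi,n_{\tau'/\tau}\ra\,h^\kappa_{\tau'},
$$
as required.
\qed

\section{Dimension formula for the space of $A$-hypergeometric
distributions}
\label{section:Main}

In this section, we prove that the relations of Proposition
\ref{proposition:Relations} account for the whole solution space. We
begin with the contribution of a single coordinate stratum.

For $J\subset\{1,\ldots,n\}$, let $\cS((K^*)^J)$ be the space of
Schwartz functions on $K^J$ that vanish to infinite order on the
coordinate hyperplanes. Equivalently, all their derivatives along
invariant vector fields of $(K^*)^J$ remain bounded after
multiplication by any Laurent monomial. So this space is preserved by
monomial changes of coordinates, and $\cS(X_\tau)$ is defined for
each face $\tau$. Let $V_J$ be the space of formal power series with
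coefficients in $\cS((K^*)^J)$ in the variables $y_j$ ($j\notin J$),
together with their conjugates if $K=\C$.

\begin{lemma}
\label{lemma:Tor}
We have $\Tor^P_i(P/I,V_J)=0$ for all $i>0$. If $J$ is not the index
set of a face, then $V_J/IV_J=0$. If $J$ is the index set of $\tau$,
then restriction of the coefficients to $X_\tau$ gives
\begin{equation}
\label{eqn:Product}
V_J/IV_J\simeq
\begin{cases}
\prod_{\mu}t^\mu\,\cS(X_\tau) & (K=\R),\\[1mm]
\prod_{\mu,\mu'}t^\mu\bar t^{\mu'}\cS(X_\tau) & (K=\C),
\end{cases}
\end{equation}
where $\mu$ and $\mu'$ run over representatives of
$(\N A+\Z\tau)/\Z\tau$.
\end{lemma}

{\bf Proof.}
Let $\tau$ be the smallest face containing the $a_j$ with $j\in J$.
Then $\sum_{j\in J}a_j$ lies in the relative interior of $\tau$. If
some $j\in\tau$ is not in $J$, we therefore have $Au=Av$ with
$u,v\in\N^n$, where $u$ is supported in $J$ and $v$ is not. The
element $y^u-y^v=y^u(1-y^{v-u})$ of $I$ acts invertibly on $V_J$, by
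the geometric series. Hence $\Tor^P_i(P/I,V_J)=0$ for all $i\ge0$.

Now let $J$ be the index set of $\tau$. Grade $P$ by an integral
linear form that vanishes on $\tau$ and is positive on the other
$a_j$. Let $V_J^0\subset V_J$ be the space of polynomials in the
formal variables. Then $V_J$ is the product of the graded pieces of
$V^0_J$. A finite graded free resolution of $P/I$ shows that
$\Tor_i^P(P/I,V_J)$ is the product of the graded pieces of
$\Tor^P_i(P/I,V^0_J)$.

Suppose $K=\R$, and put $P_J=\C[\,y_j^{\pm1}:j\in J\,]$. Inverting
the $y_j$ ($j\in J$) in $P/I$ gives $\C[\N A+\Z\tau]$. By flat base
change,
$$
\Tor^P_i(P/I,V^0_J)
=\Tor_i^{P_J}\bigl(\C[\N A+\Z\tau],\,\cS((K^*)^J)\bigr).
$$
The ring $\C[\N A+\Z\tau]$ is free over $\C[\Z\tau]$ with basis
$\{t^\mu\}$. In the coordinates (\ref{eqn:Subtorus}), we have
$\C[\Z\tau]=P_J/(z_1-1,\ldots,z_l-1)$. By Hadamard's lemma, the
$z_i-1$ form a regular sequence on $\cS((K^*)^J)$, with quotient
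$\cS(X_\tau)$. This proves the assertions for $K=\R$.

For $K=\C$, tensor each of these rings with its conjugate, and use
the regular sequence formed by the functions ${\rm Re}\,z_i-1$ and
${\rm Im}\,z_i$.
\qed

Let $G_\tau$ be the image of $\Pi$ on the space (\ref{eqn:Product}).
It is a $\Lambda$-module. For a $\Lambda$-module $M$, let $H_*(M)$ be
its Koszul homology with respect to a basis of $W$, so that
$H_0(M)=M/\fm M$. Put $\Lambda_\tau=\Lambda/\tau^\perp\Lambda$.

\begin{lemma}
\label{lemma:Stratum}
The homomorphism
$$
\bigoplus_{\lambda\in E^K_\tau}\Lambda_\tau\longrightarrow G_\tau
$$
that sends the generator indexed by $\lambda$ to
$\chi_\lambda h^\tau_\tau$ is injective, and it induces an
isomorphism on $H_*$.
\end{lemma}

{\bf Proof.}
Let $\cG$ be the space of smooth functions on $W/\tau^\perp$ all of
whose derivatives decay faster than every exponential. The group
$X_\tau$ is the product of $W/\tau^\perp$ and a compact group.

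If $K=\R$, the compact group is finite. Decomposing by its
characters, we see that $G_\tau$ is the product of the spaces
$t^\mu\,t^m|t|^{-m}\,\cG$ with $m\in\Z\tau/2\Z\tau$. Put
$\gamma=\mu-\beta$. If $K=\C$, then $G_\tau$ is the product of the
spaces $t^\mu\bar t^{\mu'}\,t^m|t|^{-m}\,\cG$ over those pairs
$(\mu,\mu')$ for which $m:=(\beta-\mu)-(\beta'-\mu')$ lies in
$\Z\tau$. Put $\gamma=\mu+\mu'-\beta-\beta'$. In both cases
$\nabla_\xi$ acts on the factor as $\partial_\xi+\la\xi,\gamma\ra$
acts on $\cG$.

If $\gamma\notin\C\tau$, then some $\xi\in\tau^\perp$ acts by a
nonzero scalar, and the factor has no homology. Koszul homology
commutes with products, so we may discard all such factors.

Suppose $\gamma\in\C\tau$. Multiplication by $|t|^{-\gamma}$ is an
automorphism of $\cG$. Hence the factor equals $\chi_\lambda\cG$,
where $\lambda=\beta-\mu-m$ if $K=\R$, and $\lambda=\beta-\mu$ if
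$K=\C$. In the latter case $2\lambda=m-\gamma\in\C\tau$ and
$\beta'-\lambda=\mu'-m$, so $\lambda$ lies in both $E_\tau(\beta)$
and $E_\tau(\beta')$. In this way the remaining factors correspond
bijectively to the elements of $E^K_\tau$, and $\nabla_\xi$ acts on
$\chi_\lambda\cG$ as $\partial_\xi$.

It remains to consider the map $\Lambda_\tau\to\cG$ given by
$p\mapsto p(\partial)h^\tau_\tau$. It is injective, as one sees by
Fourier transformation. In coordinates on $W/\tau^\perp$, the
operator $\partial_1$ is injective on $\cG$, and its image is the
kernel of integration in the first variable. By induction the partial
derivatives form a regular sequence on $\cG$, and the integral
identifies the quotient with $\C$. They also form a regular sequence
on $\Lambda_\tau$ with quotient $\C$, and $h^\tau_\tau$ has nonzero
integral. Since $\tau^\perp$ acts by zero on both modules, the map
induces an isomorphism on $H_*$.
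\qed

For a face $\pi$, let $\cA_\pi$ be the $\Lambda$-module with
generators $e_{\tau,\lambda}$, where $(\tau,\lambda)\in\cP$ and
$\tau\supset\pi$, and with relations
\begin{equation}
\label{eqn:Chow}
\xi\,e_{\tau,\lambda}
+\sum_{\tau'\gtrdot\tau}\la\xi,n_{\tau'/\tau}\ra\,e_{\tau',\lambda}=0
\qquad(\xi\in\tau^\perp).
\end{equation}
By Proposition \ref{proposition:Relations}, the assignment
$e_{\tau,\lambda}\mapsto\Pi g_{\tau,\lambda}$ defines a homomorphism
$\cA_\pi\to Q_\pi$.

\begin{proposition}
\label{proposition:Comparison}
The induced map $H_*(\cA_\pi)\to H_*(Q_\pi)$ is an isomorphism.
\end{proposition}

{\bf Proof.}
Let $F^k\subset\cS_\pi$ consist of the functions that vanish to
infinite order on all coordinate subspaces $K^J$ with $|J|<k$. Then
$F^0=\cS_\pi$ and $F^{n+1}=0$. Taylor expansion gives an exact
sequence
$$
0\longrightarrow F^{k+1}\longrightarrow F^k\longrightarrow
\bigoplus_J V_J\longrightarrow0,
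$$
where $J$ runs over the $k$-element sets containing the index set of
$\pi$. For the surjectivity, apply Borel's lemma with coefficients in
the Fr\'echet space $\cS((K^*)^J)$. It realizes a given element of
$V_J$ by a Schwartz function that vanishes to infinite order on each
hyperplane $y_j=0$ with $j\in J$. This function lies in $F^k$, and
its other components are zero.

By Lemma \ref{lemma:Tor}, the sequence stays exact after tensoring
with $P/I$. It stays exact after applying the idempotent $\Pi$ as
well. So $Q_\pi$ has a finite filtration whose $k$-th quotient is the
sum of the $G_\tau$ with $\tau\supset\pi$ and $|\tau|=k$.

Let $F^k\cA_\pi$ be the submodule generated by the $e_{\tau,\lambda}$
with $|\tau|\ge k$. If $|\tau|=k$, then $g_{\tau,\lambda}$ lies in
$F^k$ and has a nonzero component only at $\tau$, because its support
lies in $U_\tau$. The image of this component in (\ref{eqn:Product})
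depends only on the germs of $g_{\tau,\lambda}$ modulo $I$ along
$X_\tau$. It is therefore $\chi_\lambda h^\tau_\tau$, which is fixed
by $\Pi$. Thus $\cA_\pi\to Q_\pi$ respects the filtrations, and
(\ref{eqn:Chow}) gives maps
$$
\bigoplus_{\tau}\bigoplus_{\lambda\in E_\tau^K}\Lambda_\tau
\longrightarrow F^k\cA_\pi/F^{k+1}\cA_\pi
\longrightarrow\bigoplus_{\tau}G_\tau
\qquad(\tau\supset\pi,\ |\tau|=k).
$$
The first map is surjective. The composite is injective by Lemma
\ref{lemma:Stratum}. Hence the first map is bijective, and by the
same lemma the second induces an isomorphism on $H_*$. Descending
induction on $k$ and the five lemma complete the proof.
\qed

We can now prove the main theorem. For $f\in\Sol_K$, put
$$
c_f(\tau,\lambda)=T_f(g_{\tau,\lambda}).
$$
For $1\le k\le d$, let $B_k$ be the matrix of the equations
(\ref{eqn:Balance}) with $\dim\tau=k-1$. Its columns are indexed by
the elements of $\cP$ over faces of dimension $k$, and in lattice
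bases its entries are integers.

\begin{theorem}
\label{theorem:Main}
\begin{enumerate}
\item
The map $f\mapsto c_f$ is an isomorphism from $\Sol_K$ onto
$\MW(\cP)$. In particular,
\begin{equation}
\dim\Sol_K=\sum_\tau|E^K_\tau|-\sum_{k=1}^d{\rm rank}\,B_k .
\end{equation}
\item
Let $\pi$ be a face. Then $T_f$ vanishes on $U_\pi$ if and only if
$c_f(\tau,\lambda)=0$ for all $(\tau,\lambda)\in\cP$ with
$\tau\supset\pi$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
By (\ref{eqn:Chow}), the space $H_0(\cA_{\{0\}})$ is
finite-dimensional and its dual is $\MW(\cP)$. The first statement
follows from Proposition \ref{proposition:Comparison} and Lemma
\ref{lemma:Fourier}.

If $\tau\supset\pi$, then $g_{\tau,\lambda}$ is supported in $U_\pi$.
This gives the only-if-part of the second statement. Conversely, the
restriction of $T_f$ to $\cS_\pi$ factors through $H_0(Q_\pi)$, which
is spanned by the classes of these $g_{\tau,\lambda}$. If $T_f$ kills
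them, then it vanishes on $\cS_\pi\supset C_c^\infty(U_\pi)$.
\qed

Let $(\sigma,\lambda)$ be a maximal element of $\cP$, and $dt$ a Haar
measure on $X_\sigma=(K^*)^d$. The formula
$$
T_\lambda(\varphi)=\int_{X_\sigma}
\varphi(t^{a_1},\ldots,t^{a_n})\,\chi_\lambda(t)^{-1}dt
$$
defines a distribution on $U_\sigma=(K^*)^n$. Formally it is the
Fourier transform of an Euler integral, which for $K=\R$ is
$\int\exp(i\sum_jx_jt^{a_j})\,\chi_\lambda(t)^{-1}dt$. We call
$f\in\Sol_K$ a {\it regularization} of this integral if $T_f$
restricts to $T_\lambda$ on $U_\sigma$.

\begin{corollary}
\label{corollary:Euler}
The Euler integral attached to $(\sigma,\lambda)$ has a
regularization if and only if no other element of $\cP$ lies below
$(\sigma,\lambda)$.
\end{corollary}

{\bf Proof.}
The integral $T_\lambda$ converges on $\cS_\sigma$ and factors
through $H_0(Q_\sigma)$. By orthogonality of characters,
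$T_\lambda(g_{\sigma,\lambda'})\ne0$ exactly when
$\lambda'=\lambda$. The $g_{\sigma,\lambda'}$ span $H_0(Q_\sigma)$.
So a regularization exists if and only if some Minkowski weight is
nonzero at $(\sigma,\lambda)$ and zero at the other maximal elements.

If nothing lies below $(\sigma,\lambda)$, its indicator function is
such a weight. Otherwise some element below it lies over a facet
$\tau$, and (\ref{eqn:Balance}) at that element reads
$c(\sigma,\lambda)\,n_{\sigma/\tau}=0$.
\qed

\begin{example}
\label{example:Gauss}
Let
$$
A=\begin{pmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\end{pmatrix},
$$
the matrix of the Gauss hypergeometric function, and let $K=\C$ and
$\beta=\beta'=0$. Then $\cP$ is the face lattice of $\sigma$. The
value of a weight at $\{0\}$ is free. Its values on the rays must be
proportional to $(1,-1,-1,1)$, and its other values vanish. Hence
$\Sol_\C(0,0)$ has dimension $2$. A basis is
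$$
1,\qquad \log\left|\frac{x_1x_4}{x_2x_3}\right| .
$$
Each $\log|x_j|$ satisfies the binomial equations. The balancing
condition selects the combination that satisfies the first order
equations as well.
\end{example}

\begin{example}
Let
$$
A=\begin{pmatrix}1&1&1&1&1\\0&1&2&0&1\\0&0&0&1&1\end{pmatrix},
$$
and let $K=\R$ and $\beta=0$. The maximal elements are given by
$\lambda\in\Z^3/2\Z^3$. An element over a facet lies below
$(\sigma,\lambda)$ exactly when the primitive linear form of that
facet is even on $\lambda$. Three of these forms are $s_2$, $s_3$ and
$2s_1-s_2-s_3$, and they cannot all be odd. So none of the eight
Euler integrals has a regularization, and the Fourier transform of
every solution vanishes on $(\R^*)^5$.
\end{example}

\begin{remark}
The hyperplane condition on $A$ was used so far only in Lemma
\ref{lemma:Fourier}, and to ensure that the $a_j$ are nonzero and
span a pointed cone. Theorem \ref{theorem:Main} therefore also holds
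for confluent systems with these two properties, if one considers
tempered solutions and replaces $\partial$ by $-i\partial$ (and
$\bar\partial$ by $-i\bar\partial$) in the binomial equations.
\end{remark}

\section{Exceptional parameters}

In this section, we find the parameters at which the dimension jumps.
Put $m_\R=2^d$ and $m_\C=1$. If $\beta\notin\Z^d+\C\tau$ for all
facets $\tau$, then $\cP$ consists of its maximal elements, and
$\dim\Sol_K=m_K$. We call a parameter {\it exceptional} if
$\dim\Sol_K>m_K$.

\begin{condition}
\label{condition:Generic}
Below each maximal element of $\cP$ there is only one minimal element
$(\tau,\lambda)$, and for this element the image of $\sigma$ in
$\R^d/\R\tau$ is a simplicial cone.
\end{condition}

\begin{theorem}
\label{theorem:Exceptional}
The dimension of $\Sol_K$ is at least the number of minimal elements
of $\cP$, and hence at least $m_K$. A parameter is exceptional if and
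only if Condition \ref{condition:Generic} fails.
\end{theorem}

{\bf Proof.}
The value at a minimal element occurs in none of the equations
(\ref{eqn:Balance}). This gives the lower bound.

The space $\MW(\cP)$ is the direct sum of $m_K$ nonzero spaces, one
for the set of elements below each maximal element. Such a summand
can be one-dimensional only if the set has a unique minimal element
$(\tau,\lambda)$. In that case the set is isomorphic to the poset of
faces containing $\tau$.

If the image of $\sigma$ in $\R^d/\R\tau$ is not simplicial, then a
linear relation among the $n_{\tau'/\tau}$ gives a second weight,
supported on the faces $\tau'\gtrdot\tau$. If it is simplicial, then
for every $\kappa\supset\tau$ the vectors $n_{\kappa'/\kappa}$ are
linearly independent. So a weight in this summand vanishes outside
$(\tau,\lambda)$.
\qed

The holomorphic rank is independent of $\beta$ whenever $\C[\N A]$ is
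Cohen-Macaulay (see \cite{MMW}). For distributions, the dimension is
constant only in the case of Tate and Weil and its products.

\begin{corollary}
\label{corollary:Always}
For either choice of $K$, exceptional parameters exist if and only if
$n>d$.
\end{corollary}

{\bf Proof.}
If $n=d$, then $\cP$ is a product of $d$ posets attached to the
matrix $(1)$, and Condition \ref{condition:Generic} holds.

Let $n>d$. If $\sigma$ is not simplicial, then the condition fails at
the parameter zero, since $(\{0\},0)$ is a minimal element. So let
$\sigma$ be simplicial, with facets $\tau_1,\ldots,\tau_d$ and
primitive inner normals $\ell_1,\ldots,\ell_d$. If these formed a
basis of ${\rm Hom}(\Z^d,\Z)$, then $\sigma\cap\Z^d$ would be a free
monoid. The $a_j$ would be among its $d$ generators, because they lie
at lattice height one. This contradicts $n>d$.

Hence there exists $\gamma\notin\Z^d$ such that all $\ell_i(\gamma)$
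are integers, and we may take these integers as large as we wish.
Choose $\mu_i\in\Z^d$ with $\ell_i(\mu_i)=\ell_i(\gamma)$. Since
$\N A$ contains a translate of $\sigma\cap\Z^d$, we have
$\mu_i\in\N A+\Z\tau_i$.

For $K=\C$, take $\beta=\beta'=\gamma$. Then
$(\tau_i,\gamma-\mu_i)\in\cP$ for all $i$, while $E^\C_{\{0\}}$ is
empty. For $K=\R$, take $\beta=2\gamma$. Then all
$(\tau_i,2\gamma-2\mu_i)$ lie below $(\sigma,2\gamma)$, while
$(\{0\},0)$ does not, because $2\gamma\notin2\Z^d$. In both cases the
$d$ elements over the facets have no common lower bound, and
Condition \ref{condition:Generic} fails.
\qed

\section{Simplicial case}

In this section, we evaluate the dimension formula when
${\rm conv}(A)$ is a simplex or a simplicial polytope, and we relate
uniqueness to the Cohen-Macaulay property.

\begin{theorem}
\label{theorem:Simplex}
If ${\rm conv}(A)$ is a simplex, then $\dim\Sol_K$ equals the number
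of minimal elements of $\cP$.
\end{theorem}

{\bf Proof.}
For each face $\tau$, the vectors $n_{\tau'/\tau}$ are linearly
independent. So (\ref{eqn:Balance}) says precisely that $c$ vanishes
at every element that is not minimal.
\qed

\begin{example}
Let
$$
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},
$$
and let $K=\R$. The generic dimension is $4$. Let $\tau_1$ and
$\tau_4$ be the rays through $a_1$ and $a_4$. Note that
$a_1\equiv a_4\equiv{}^t(1,0)$ modulo $2\Z^2$.

If $\beta\in\N A$, the minimal elements are $(\{0\},0)$,
$(\tau_1,a_1)$, $(\tau_4,a_4)$, $(\sigma,{}^t(0,1))$ and
$(\sigma,{}^t(1,1))$. The dimension is $5$.

Let $\beta={}^t(1,2)$, the parameter at which the holomorphic rank
jumps (see \cite{sst-book}). Then $\beta\notin\N A$, but
$\beta\in\N A+\Z\tau_i$ for $i=1,4$. The element $(\{0\},0)$
disappears, and $(\tau_1,0)$ and $(\tau_4,0)$ become minimal. The
dimension is $6$. A basis consists of two regularized Euler integrals
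together with
$$
x_2^2\,\delta(x_1),\qquad x_2^2\,{\rm p.v.}\frac1{x_1},\qquad
x_3^2\,\delta(x_4),\qquad x_3^2\,{\rm p.v.}\frac1{x_4}.
$$
\end{example}

We say that $A$ has {\it saturated face lattices} if
$\Z\tau=\Z^d\cap\R\tau$ for all faces $\tau$. For $\beta\in\Z^d$, put
$$
{\cal F}(\beta)=\{\,\tau\,:\,\beta\in\N A+\Z\tau\,\}.
$$
We use the following result of Saito
\cite[Section 6]{Saito-LogFree}: if ${\rm conv}(A)$ is a simplex,
then $\C[\N A]$ is Cohen-Macaulay if and only if ${\cal F}(\beta)$ is
closed under intersections for every $\beta\in\Z^d$.

\begin{theorem}
\label{theorem:CM}
For an arbitrary $A$, the following are equivalent.
\begin{enumerate}
\item
$\dim\Sol_\C(\beta,\beta')=1$ for all $\beta,\beta'\in\Z^d$.
\item
The polytope ${\rm conv}(A)$ is a simplex, $A$ has saturated face
lattices, and $\C[\N A]$ is Cohen-Macaulay.
\end{enumerate}
\end{theorem}

{\bf Proof.}
If $A$ has saturated face lattices and $\beta,\beta'\in\Z^d$, then
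$E^\C_\tau\subset\{0\}$ for all $\tau$. So $\cP$ is the poset
${\cal F}(\beta)\cap{\cal F}(\beta')$. Under the second condition,
Saito's result shows that this poset has a least element. The first
condition follows from Theorem \ref{theorem:Simplex}.

Assume the first condition. By Theorem \ref{theorem:Exceptional},
$\cP$ always has a least element, and the case $\beta=\beta'=0$ shows
that $\sigma$ is simplicial. Let $\lambda\in\Z^d\cap\R\tau$. Write
$\lambda=Au-Av$ with $u,v\in\N^n$, and take $\beta=\beta'=Au$. Then
both $(\tau,\lambda)$ and $(\{0\},0)$ belong to $\cP$. The latter
must be the least element, so $\lambda\in\Z\tau$. Thus the face
lattices are saturated. Taking $\beta'=\beta$, we now see that each
${\cal F}(\beta)$ consists of all faces containing one fixed face.
It is therefore closed under intersections, and $\C[\N A]$ is
Cohen-Macaulay.
\qed

\begin{proposition}
\label{proposition:h}
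Let $d\ge2$. Suppose that $A$ has saturated face lattices, and that
${\rm conv}(A)$ is a simplicial polytope with $h$-vector
$(h_0,\ldots,h_{d-1})$. Then, for all $\beta,\beta'\in\N A$,
$$
\dim\Sol_\C(\beta,\beta')=h_{\lfloor(d-1)/2\rfloor}.
$$
\end{proposition}

{\bf Proof.}
Here $\cP$ is the face lattice, and we omit $\lambda=0$ from the
notation. Put $\cA=\cA_{\{0\}}$. The relation (\ref{eqn:Chow}) at a
facet shows that $e_\sigma\in\fm\cA$. So
$H_0(\cA)=H_0(\cA/\Lambda e_\sigma)$.

Let $S$ be the Stanley-Reisner ring of the boundary of
${\rm conv}(A)$, with a variable $z_v$ for each vertex $v$. Let
$\xi\in W$ act on $S$ by $\sum_v\la\xi,v\ra z_v$. For a proper face
$\tau$, let $i_\tau$ be the index in $\Z^d\cap\R\tau$ of the lattice
spanned by the vertices in $\tau$. If a proper face $\tau'$ is
obtained from $\tau$ by adding a vertex $v$, then
$v\equiv(i_{\tau'}/i_\tau)\,n_{\tau'/\tau}$ modulo $\R\tau$. Hence
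$$
e_\tau\longmapsto(-1)^{\dim\tau}\,i_\tau\prod_{v\in\tau}z_v
$$
defines a homomorphism $\cA/\Lambda e_\sigma\to S$. Filter both sides
by the dimension of faces. On the graded pieces, $\Lambda_\tau$ maps
isomorphically onto the span of the monomials whose support is the
vertex set of $\tau$. So the homomorphism is bijective.

Place the origin of the affine span of ${\rm conv}(A)$ at a rational
interior point. Then $W$ acts through the $d-1$ coordinate forms and
$\sum_vz_v$. By Stanley's application of the hard Lefschetz theorem
\cite{Stanley}, the quotient of $S$ by these $d$ forms has dimension
$h_k-h_{k-1}$ in each degree $k\le(d-1)/2$, where $h_{-1}=0$, and
vanishes in higher degrees. Summing over $k$ gives the formula.
\qed

For instance, if $A$ is the set of all lattice points of a lattice
polygon with $m$ vertices, placed at height one, then
$\dim\Sol_\C(0,0)=m-2$. The case of the unit square is Example
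\ref{example:Gauss}. So the dimension is unbounded already for $d=3$
and normal $A$, where the holomorphic rank never jumps.

\end{document}
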